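\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}

\begin{document}

\begin{center}
{\Large\bf Solution of the Geronimus problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In 1947 Geronimus asked for all orthogonal polynomials of the form
$\sum_{k=0}^n a_{n-k}b_k(x-x_0)\cdots(x-x_{k-1})$. We solve this problem with no assumption on the nodes $x_k$. The solutions form eight explicit families. Four come from the Askey scheme and its $q$-analogue, two arise by a quadratic substitution, and the last two are generically Christoffel transforms of members of the other six. The same method determines the $d$-orthogonal polynomials of Brenke type for every $d$.

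\medskip
{\it Keywords}: Geronimus problem; umbral derivative; Newton basis; Brenke polynomials

{\it AMS classification}: 42C05, 33C45, 33D45, 05A40
\end{abstract}

\section{Introduction}

Let $x_0,x_1,\dots$ be complex numbers, not necessarily distinct, and let
\[
w_0(x)=1,\qquad w_k(x)=(x-x_0)(x-x_1)\cdots(x-x_{k-1})
\]
be the Newton basis with these nodes. A {\it Geronimus set} is a sequence of polynomials
\begin{equation}\label{ger}
p_n(x)=\sum_{k=0}^n a_{n-k}\,b_k\,w_k(x),\qquad n=0,1,2,\dots,
\end{equation}
where $a_0=b_0=1$ and all $b_k\ne0$. In terms of formal power series,
\[
\sum_{n\ge0}p_n(x)t^n=A(t)\sum_{k\ge0}b_kw_k(x)t^k,\qquad A(t)=\sum_{j\ge0}a_jt^j .
\]
By Favard's theorem \cite{Chi}, the set is orthogonal with respect to a nondegenerate linear functional exactly when the monic polynomials $P_n=p_n/b_n$ obey
\begin{equation}\label{ttr}
xP_n=P_{n+1}+\beta_nP_n+u_nP_{n-1},\qquad u_n\neq0\quad(n\ge1).
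\end{equation}
The {\it Geronimus problem} \cite{Ger} is to find all orthogonal sets of the form \eqref{ger}.

Geronimus gave necessary and sufficient conditions on the three sequences, but did not identify their solutions. Later work prescribes the nodes. If all $x_k=0$, the generating function has the form $A(t)B(xt)$ introduced by Brenke \cite{Bre}, and this case was solved by Chihara \cite{Chi68}. Al-Salam and Verma \cite{AV1,AV2} treated nodes which alternate between two values and nodes in geometric progression. Accounts of the problem are given in \cite{AlS} and \cite[Section 24.7]{Ism}. To our knowledge the general case has remained open. Newton bases with unknown nodes also occur in \cite{VZ,VS}, but there the polynomials are assumed to be eigenfunctions of an operator which is two-diagonal in that basis. No eigenvalue equation is assumed here.

The problem has an umbral meaning. Put $\mu_0=0$ and $\mu_k=b_{k-1}/b_k$, and define a generalized derivative by
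\[
\D w_k=\mu_kw_{k-1}.
\]
Then \eqref{ger} is equivalent to $\D P_n=\mu_nP_{n-1}$. For the monomial basis, Zhedanov \cite{Zhe} studied orthogonal polynomials whose umbral derivatives are again orthogonal. He transferred $\D$ to the functional and obtained a two-index system in which the moments depend on only one combination of the indices. Fixing that combination and taking a determinant, he showed under a locality hypothesis that $\mu_k$ satisfies a difference equation with constant coefficients.

Our aim is to solve the Geronimus problem by means of this idea. The recurrence relation supplies the locality, and the determinant controls the nodes together with the $\mu_k$. Each characteristic root then imposes a first order functional equation on $A(t)$. The remaining work is to decide which of these equations can hold simultaneously. The answer, Theorem \ref{main}, is a list of eight families. Their members with constant, alternating or geometric nodes lie within the scope of \cite{Chi68,AV1,AV2}, and we claim no priority for any single family. The new result is that the list is complete for arbitrary nodes.

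Much of the argument applies to recurrences of any length, that is, to $d$-orthogonal polynomials \cite{Mar}. For Brenke polynomials this question was studied in the Appell case \cite{Dou}, in the $d$-symmetric case \cite{BB} and for $d=2$ \cite{CG}. Theorem \ref{brenke} settles it for all $d$.

The plan is the following.

In Section 2, we express $d$-orthogonality as a system of equations for generalized moments.

In Section 3, we prove that $\mu_k$ and $x_k$ are exponential polynomials in $k$.

Sections 4 and 5 treat multiple and simple characteristic roots, respectively.

In Section 6, we state the solution of the Geronimus problem and identify the polynomials.

Section 7 is devoted to $d$-orthogonal Brenke polynomials.

\section{Equations for the moments}

The polynomials $\varphi_k=b_kw_k$ satisfy
\begin{equation}\label{phi}
\D\varphi_k=\varphi_{k-1},\qquad x\varphi_k=\mu_{k+1}\varphi_{k+1}+x_k\varphi_k ,
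\end{equation}
and $\D p_n=p_{n-1}$. Quantities with a negative index are zero. Define the functional $\sigma$ by $\langle\sigma,p_n\rangle=\delta_{n0}$, and put
\[
M(t)=1/A(t)=\sum_{j\ge0}m_jt^j .
\]
Then
\begin{equation}\label{inv}
\sum_n\varphi_nt^n=M(t)\sum_np_nt^n,
\end{equation}
so the $m_n=\langle\sigma,\varphi_n\rangle$ are generalized moments of $\sigma$.

For any Geronimus set there is an expansion
\[
xp_n=\mu_{n+1}p_{n+1}+\sum_{i=0}^n\gamma^{(i)}_{n-i}\,p_{n-i}.
\]
For $d\ge1$ the set is called {\it $d$-orthogonal} if, for all $k\ge0$, we have $\gamma_k^{(d)}\ne0$ and $\gamma^{(i)}_k=0$ for $i>d$. Ordinary orthogonality is the case $d=1$. We collect the coefficients into
\[
f_k(t)=\mu_k+x_kt,\qquad g_k(t)=\mu_k+\sum_{i\ge0}\gamma_k^{(i)}t^{i+1}.
\]

\begin{pr}\label{moments}
Every Geronimus set satisfies
\begin{equation}\label{basic}
M(t)\,g_k(t)=\sum_{j\ge0}m_jt^jf_{k+j}(t),\qquad k=0,1,2,\dots
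\end{equation}
The set is $d$-orthogonal if and only if each series $g_k$ determined by \eqref{basic} is a polynomial of exact degree $d+1$.
\end{pr}

{\it Proof}. Transfer $\D$ to the functional by setting $\langle\sigma_k,\cdot\,\rangle=\langle\sigma,\D^k\cdot\,\rangle$. Then $\langle\sigma_k,p_n\rangle=\delta_{kn}$ and $\langle\sigma_k,\varphi_n\rangle=m_{n-k}$. Using \eqref{phi} and $\mu_0=0$, we get
\[
\sum_n\langle\sigma_k,xp_n\rangle t^{n+1-k}=g_k(t),\qquad
\sum_n\langle\sigma_k,x\varphi_n\rangle t^{n+1-k}=\sum_jm_jt^jf_{k+j}(t).
\]
Now \eqref{inv} gives \eqref{basic}. The second assertion restates the definition. \hfill$\Box$

\medskip
For $d=1$ the coefficients of \eqref{ttr} are read off from
\begin{equation}\label{gu}
g_k(t)=\mu_k+\beta_kt+\nu_kt^2,\qquad u_n=\mu_n\nu_{n-1}.
\end{equation}

Three operations preserve the problem. A translation of $x$ adds the same multiple of $t$ to all $f_k$ and $g_k$. A dilation of $x$ multiplies them all by a constant. Neither changes $A$. The substitution $p_n\to\tau^np_n$ replaces $A(t)$ by $A(\tau t)$ and $\mu_k$ by $\mu_k/\tau$, and leaves $P_n$ and $x_k$ unchanged. We call it rescaling $t$. Sets related by these operations are called {\it equivalent}.

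\section{Difference equations with constant coefficients}

In this section the set is $d$-orthogonal. Let $E$ be the shift $k\to k+1$. The coefficient of $t^j$ in \eqref{basic} is
\begin{equation}\label{system}
m_j(E^j-1)\mu_k+m_{j-1}E^{j-1}x_k-\sum_{i=0}^dm_{j-1-i}\gamma_k^{(i)}=0,\qquad j\ge1,\quad k\ge0 .
\end{equation}
The moments here do not depend on $k$. Thus \eqref{system} reads $T(E)v=0$, where $v=(\mu,x,\gamma^{(0)},\dots,\gamma^{(d)})$ and $T(z)$ is a polynomial matrix with $d+3$ columns and infinitely many rows. For $z\in\C$, a nonzero vector in the kernel of $T(z)$ is the same thing as a pair of nonzero polynomials $U,V$ with
\begin{equation}\label{kernel}
U(t)M(zt)=V(t)M(t),\qquad \deg U\le1,\quad\deg V\le d+1 .
\end{equation}

\begin{lem}\label{minor}
Some minor of $T(z)$ of order $d+3$ is not identically zero.
\end{lem}

{\it Proof}. Otherwise \eqref{kernel} is solvable for every $z$. The value $z=0$ shows that $M$ is rational. For generic $z$, the number of poles of $M(zt)/M(t)$ in $\C$ is the total number of zeros and poles of $M$ in $\C$, with multiplicities. By \eqref{kernel} this number is at most one. Hence $M=1$ or $M=(1-at)^{\pm1}$ with $a\neq0$.

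If $M$ is a polynomial, \eqref{basic} gives $\deg g_k\le1$. If $M=(1-at)^{-1}$, it gives
\[
g_k=(1-at)f_k+at\,g_{k+1},
\]
where the last term has degree $d+2$ and the other two have smaller degree. Both conclusions are impossible. \hfill$\Box$

\medskip
If $\chi(z)$ is any minor of order $d+3$, multiplication by the adjugate matrix gives $\chi(E)v=0$. This is the determinant argument of \cite[Section 4]{Zhe}. By Lemma \ref{minor} there are an integer $k_0\ge0$, a finite set $S\subset\C^*$ and nonzero polynomials $F_q(k,t)$, of degree at most one in $t$, such that
\begin{equation}\label{expf}
f_k(t)=\sum_{q\in S}q^kF_q(k,t)
\end{equation}
for $k\ge k_0$. With $\theta=t\,d/dt$, introduce the series
\[
r_q(t)=\frac{M(qt)}{M(t)}=\frac{A(t)}{A(qt)},\qquad
\ell=\frac{\theta M}{M},\qquad H_i=\frac{\theta^iM}{M}.
\]
They satisfy
\begin{equation}\label{ident}
r_{pq}(t)=r_p(t)r_q(pt),\qquad \frac{\theta r_q}{r_q}=\ell(qt)-\ell(t),\qquad H_{i+1}=\theta H_i+\ell H_i .
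\end{equation}
The first identity shows that
\[
\Gamma=\{q\in\C^*:\ r_q\text{ is rational}\}
\]
is a group. For $q\in\Gamma$, let $\delta(q)$ be the number of zeros of $r_q$ in $\C$ minus the number of its poles. Then $\delta:\Gamma\to\Z$ is a homomorphism, and $\delta(q)$ is the value of $\theta r_q/r_q$ at infinity.

Insert \eqref{expf} into \eqref{basic} and expand $F_q(k+j,t)$ in powers of $j$. For $k\geq k_0$ this gives
\begin{equation}\label{expg}
g_k(t)=\sum_{q\in S}q^kG_q(k,t),\qquad
G_q(k,t)=r_q(t)\sum_{i\ge0}\frac{\partial_k^iF_q(k,t)}{i!}\,H_i(qt).
\end{equation}
This formula holds for any Geronimus set satisfying \eqref{expf}, so it will also serve to prove sufficiency. The sequences $k^iq^k$ are linearly independent. Therefore, in the $d$-orthogonal case, each $G_q$ is a polynomial in $t$ of degree at most $d+1$, and at least one has degree $d+1$.

Fix $q\in S$ and write
\[
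F_q=U_0(t)k^s+U_1(t)k^{s-1}+\cdots,\qquad G_q=V_0(t)k^s+V_1(t)k^{s-1}+\cdots
\]
with $U_0\ne0$. The two highest powers of $k$ in \eqref{expg} give
\begin{equation}\label{top}
r_q=\frac{V_0}{U_0},\qquad\qquad s\,\ell(qt)=\frac{V_1}{V_0}-\frac{U_1}{U_0}\quad\text{if }s\ge1 .
\end{equation}
In particular $S\subset\Gamma$.

\begin{lem}\label{unbounded}
If $\ell$ is rational, then it is unbounded at infinity. In particular, $M$ is not rational.
\end{lem}

{\it Proof}. Suppose that $\ell$ is rational and $\ell(\infty)$ is finite. By \eqref{ident}, all $H_i$ are bounded at infinity and $\delta(q)=0$ for $q\in S$. Then \eqref{expg} gives $\deg_tG_q\le1$ for every $q\in S$, a contradiction. If $M$ were rational, $\ell$ would be rational and bounded at infinity. \hfill$\Box$

\begin{pr}\label{exppol}
For a $d$-orthogonal Geronimus set, \eqref{expf} and \eqref{expg} hold for all $k\ge0$.
\end{pr}

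{\it Proof}. Since $M$ is not rational, \eqref{kernel} has no solution for $z=0$. So some minor has $\chi(0)\ne0$. A sequence annihilated by such a $\chi(E)$ is an exponential polynomial from $k=0$ on. \hfill$\Box$

\medskip
We speak of the {\it differential case} if some $F_q$ depends on $k$, and of the {\it $q$-difference case} otherwise.

\section{The differential case}

By \eqref{top} and Lemma \ref{unbounded}, $\ell$ is now rational and has a pole of some order $h\ge1$ at infinity. For $p\in S$, the function $\ell(pt)-\ell(t)=\theta r_p/r_p$ is bounded at infinity. Hence, for any $d$,
\begin{equation}\label{roots}
p^h=1\quad\text{and}\quad\delta(p)=0\qquad\text{for all }p\in S .
\end{equation}

For $d=1$ we shall meet three families. All parameters are complex.

\medskip\noindent
{\bf Family I.} $M(t)=e^t$, and
\begin{align*}
\mu_k&=c_0k+c_1k(k-1)-\varepsilon k(k-1)(k-2), & x_k&=\xi k+\varepsilon k(k-1),\\
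\beta_k&=c_0+(\xi+2c_1)k-2\varepsilon k(k-1), & \nu_k&=\xi+c_1-\varepsilon k .
\end{align*}
{\bf Family II.} $(1+\xi t)M'(t)=(a+bt)M(t)$, and
\[
\mu_k=k,\qquad x_k=\xi k,\qquad\beta_k=\xi k+a,\qquad\nu_k=b .
\]
{\bf Family III.} $M(t)=e^{t^2/2}$, and
\[
\nu_k=c_0+c_1(-1)^k,\qquad \mu_k=k\nu_k+\eta\,(1-(-1)^k),\qquad x_k=\beta_k=\xi(-1)^k .
\]

\begin{pr}\label{diffcase}
Families I--III satisfy \eqref{basic}, with $g_k$ as in \eqref{gu}. In the differential case, every orthogonal Geronimus set is equivalent to a member of one of them.
\end{pr}

{\it Proof}. Choose $q\in S$ with $s\ge1$. By \eqref{top} and \eqref{roots}, $U_0$ and $V_0$ have the same degree. If this degree is zero, \eqref{top} shows that $\ell$ is a polynomial of degree at most two. If it is one, \eqref{top} gives $h=1$. Then $S=\{1\}$, $V_0=U_0$ and $s\ell=(V_1-U_1)/U_0$. Since $\ell(0)=0$, three possibilities remain.

\smallskip
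(a) $\ell=at$ with $a\ne0$. Rescale $t$ so that $M=e^t$. With $\Delta=E-1$, equation \eqref{basic} becomes
\[
g_k=\sum_{i\ge0}\frac{t^i}{i!}\Delta^if_k
=\mu_k+\sum_{i\ge1}\frac{t^i}{i!}\left(\Delta^i\mu_k+i\Delta^{i-1}x_k\right).
\]
The terms with $i=3$ and $i=4$ vanish for all $k$ exactly when $\Delta^3x=0$ and $\Delta^3\mu=-3\Delta^2x$. All higher terms then vanish too. After a translation making $x_0=0$, this is Family I.

\smallskip
(b) $\ell=at+bt^2$ with $b\ne0$. Here $S\subset\{1,-1\}$. If $-1\in S$, then $\ell(-t)-\ell(t)$ is bounded, so $a=0$ and $M$ is even. Thus $r_p=1$ and $H_i(pt)=H_i(t)$ for $p\in S$, and $H_i$ is a polynomial of degree $2i$.

Write $F_p=y(k)+z(k)t$. If nonzero, $y$ and $z$ contribute to $G_p$ polynomials in $t$ of degrees $2\deg y$ and $2\deg z+1$. These degrees have different parity, so $\deg_tG_p\le2$ exactly when $\deg y\le1$ and $z$ is constant. In that case $G_p=F_p+y'\ell$. Imposing $\mu_0=0$ and normalizing, we get Family II with $\xi=0$ if $a\ne0$, and Family III if $a=0$.

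\smallskip
(c) $S=\{1\}$, $U_0$ is proportional to $1+\xi t$, and $\ell=t(a+bt)/(1+\xi t)$ with $b\xi\ne0$. If $s\ge2$, the coefficient of $k^{s-2}$ in $G_1$ is
\[
U_2+(s-1)U_1\ell+\binom s2U_0\,(\theta\ell+\ell^2).
\]
The last term grows like $t^3$ and the others are $O(t^2)$, which is impossible. Hence $s=1$, and up to equivalence $f_k=k(1+\xi t)$. This is Family II. For all values of its parameters, \eqref{expg} gives $g_k=f_k+at+bt^2$, as required. \hfill$\Box$

\section{The $q$-difference case}

Now all $F_p$ are independent of $k$, and
\begin{equation}\label{simple}
f_k=\sum_{p\in S}p^kF_p(t),\qquad g_k=\sum_{p\in S}p^kr_p(t)F_p(t).
\end{equation}
Some $q_0\in S$ has $\deg(r_{q_0}F_{q_0})=d+1$, and so $1\le\delta(q_0)\le d+1$.

For $p\in\Gamma$ write $r_p=\prod_c(1-ct)^{n_c}$. Define its divisor $D_p=\sum_cn_c[c]$ in the group ring $\Z[\C^*]$, where $[c][c']=[cc']$. By \eqref{ident},
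\begin{equation}\label{cocycle}
D_{pq}=D_p+[p]D_q,\qquad\text{hence}\qquad(1-[q])D_p=(1-[p])D_q .
\end{equation}
Let $\Omega_N$ be the group of $N$th roots of unity. The next lemma is an elementary instance of the known principle that a nonrational series cannot satisfy linear $q$-difference equations for two independent bases; see \cite{SS}.

\begin{lem}\label{group}
For any $d$, we have $\Gamma=\Omega_N\times q^{\Z}$, where $q$ is not a root of unity and $\delta(q)>0$. The image $\bar D_q$ of $D_q$ in $\Z[\C^*/q^{\Z}]$ is invariant under $\Omega_N$, and $N$ divides $\delta(q)$.
\end{lem}

{\it Proof}. Let $q\in\Gamma$ be any element with $\delta(q)>0$. It has infinite order because $\delta$ is a homomorphism. By \eqref{cocycle}, $\bar D_q$ is invariant under $\Gamma/q^{\Z}$, and this group acts freely on $\C^*/q^{\Z}$. The support of $\bar D_q$ is finite and its coefficients add up to $\delta(q)\ne0$. So the order of $\Gamma/q^{\Z}$ is finite and divides $\delta(q)$.

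Taking $q=q_0$, we see that $\Gamma$ is a finitely generated subgroup of $\C^*$ of rank one. It is therefore of the form $\Omega_N\times q^\Z$, and the generator $q$ can be chosen with $\delta(q)>0$. Apply the first paragraph to this generator. \hfill$\Box$

\medskip
From now on $q\ne0$ is not a root of unity. We write $(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i)$. The symbol $(z;q)_\infty$ denotes the unique formal series in $z$ with constant term $1$ such that $(z;q)_\infty=(1-z)(qz;q)_\infty$. No condition on $|q|$ is needed. For $d=1$ there are five further families.

\medskip\noindent
{\bf Family IV.} $(1-\xi t)A(t)=(1-at-bt^2)A(qt)$, and
\[
\mu_k=1-q^k,\qquad x_k=\xi q^k,\qquad\beta_k=aq^k,\qquad\nu_k=bq^k .
\]
{\bf Family V.} $A(t)=(t;q)_\infty$, $\ c_{-1}+c_0+c_1+c_2=0$, and
\begin{align*}
\mu_k&=c_{-1}q^{-k}+c_0+c_1q^k+c_2q^{2k}, & x_k&=\xi q^k-c_{-1}q^{-k-1},\\
\beta_k&=(\xi-c_1)q^k-c_2(1+q)q^{2k}, & \nu_k&=c_2q^{2k+1}-\xi q^k .
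\end{align*}
{\bf Family VI.} $A(t)=(t;q)_\infty/(1-qt)$, and
\begin{align*}
\mu_k&=(1-q^k)(1+c+q^k), & x_k&=cq^{k+1},\\
\beta_k&=c(1+q^2)q^k+(1+q^3)q^{2k}, & \nu_k&=-q^{k+2}(c+q^{k+1}).
\end{align*}
In the last two families
\[
\mu_k=c_0+c_1(-1)^k+c_2q^k+c_3(-q)^k,\qquad c_0+c_1+c_2+c_3=0 .
\]
{\bf Family VII.} $A(t)=(t^2;q^2)_\infty$, and
\[
x_k=\beta_k=\xi(-1)^k,\qquad\nu_k=-c_2q^k-c_3(-q)^k .
\]
{\bf Family VIII.} $A(t)=(t^2;q^2)_\infty/(1+t)$, and
\begin{gather*}
x_k=c_1(-1)^k,\qquad\nu_k=-c_2q^{k+1}-c_3(-q)^{k+1},\\
\beta_k=-c_1(-1)^k-c_2(1-q)q^k-c_3(1+q)(-q)^k .
\end{gather*}

\begin{pr}\label{qcase}
Families IV--VIII satisfy \eqref{basic}, with $g_k$ as in \eqref{gu}. In the $q$-difference case, every orthogonal Geronimus set is equivalent to a member of one of them.
\end{pr}

{\it Proof}. Call $p\in\Gamma$ a {\it multiplier} if $r_p$ has at most two zeros and at most one pole in $\C$, counted with multiplicity. Then $-1\le\delta(p)\le2$. The number $1$ is a multiplier, and by \eqref{top} so is every element of $S$. By \eqref{simple}, the condition $\deg g_k\le2$ for all $k$ says exactly that each $r_pF_p$ is a polynomial of degree at most two. A translation of $x$ makes $F_1$ a constant, and this constant is fixed by $\mu_0=0$.

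Suppose first that $1$ and $q_0$ are the only multipliers. Then $\mu_k$ is a nonzero multiple of $1-q_0^k$. After a dilation,
\[
F_1=1,\qquad F_{q_0}=-1+\xi t,\qquad r_{q_0}F_{q_0}=-1+at+bt^2 .
\]
This is Family IV with base $q_0$. The same three formulas verify \eqref{basic} for every member of that family.

Suppose now that there are at least three multipliers, and take $N$ and $q$ from Lemma \ref{group}. Since $N$ divides $\delta(q)$ and $\delta(q)$ divides $\delta(q_0)\le2$, the pair $(N,\delta(q))$ is $(1,1)$, $(1,2)$ or $(2,2)$. For the pair $(1,2)$ only $1$ and $q$ can be multipliers, so it is excluded.

\smallskip
(a) $N=\delta(q)=1$. The multipliers lie in $\{q^{-1},1,q,q^2\}$. If $q^{-1}$ is one of them, the identity $r_{1/q}(t)=1/r_q(t/q)$ shows that $r_q$ has at most one zero. Then $r_q=1-t$ after rescaling $t$.

Otherwise $q$ and $q^2$ are both multipliers. As $\delta(q^2)=2$, the function $r_{q^2}$ is a quadratic polynomial, so
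\[
(1+[q])D_q=D_{q^2}=[c']+[c''].
\]
The ring $\Z[\C^*]$ is a direct sum of copies of $\Z[z,z^{-1}]$, one for each coset of $q^\Z$, and $[q]$ acts as $z$. A multiple of $1+z$ vanishes at $z=-1$. Hence $c''/c'$ is an odd power of $q$. After rescaling $t$ we may assume $c'=1$ and $c''=q^n$ with $n$ odd and positive. Then
\[
D_q=1-[q]+[q^2]-\dots+[q^{n-1}].
\]
Since $r_q$ has at most one pole, $n=1$ or $n=3$. So there are two possibilities in case (a).

In the first, $A=(t;q)_\infty$ and
\[
r_{1/q}=\frac1{1-t/q},\qquad r_q=1-t,\qquad r_{q^2}=(1-t)(1-qt).
\]
The permitted polynomials are $F_{1/q}=c_{-1}(1-t/q)$, $F_q=c_1+\xi t$ and $F_{q^2}=c_2$. Formula \eqref{simple} gives Family V.

In the second, $A=(t;q)_\infty/(1-qt)$ and
\[
r_q=\frac{(1-t)(1-q^2t)}{1-qt},\qquad r_{q^2}=(1-t)(1-q^3t).
\]
Here $F_q=-c(1-qt)$ and $F_{q^2}$ is constant. If this constant is zero we are in Family IV. Otherwise we normalize it to $-1$ and obtain Family VI.

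\smallskip
(b) $N=\delta(q)=2$. The multipliers lie in $\{\pm1,\pm q\}$, and we may take $q=q_0$. Then $r_q$ is a quadratic polynomial. As $\bar D_q$ is invariant under $-1$, we can rescale $t$ so that $r_q=(1-t)(1+q^nt)$ with $n\ge0$. Thus
\[
A=\frac{(t^2;q^2)_\infty}{(-t;q)_n},\qquad
r_{-1}=\frac{(t;q)_n}{(-t;q)_n},\qquad
r_{-q}=\frac{(1+t)\,(t;q)_{n+1}}{(-t;q)_n}.
\]
If $n\ge2$, then $r_{-1}$ has at least two poles and $r_{-q}$ has at least three zeros. This leaves only two multipliers, so $n\le1$.

In both remaining cases $r_{\pm q}$ are quadratic polynomials, so $F_q=c_2$ and $F_{-q}=c_3$ are constants. For $n=0$ we have $r_{\pm q}=1-t^2$ and $r_{-1}=1$. Then $F_{-1}=c_1+\xi t$ is arbitrary, and \eqref{simple} gives Family VII. For $n=1$ we have $r_{\pm q}=(1-t)(1\pm qt)$ and $r_{-1}=(1-t)/(1+t)$. Then $F_{-1}=c_1(1+t)$, and \eqref{simple} gives Family VIII. \hfill$\Box$

\section{The orthogonal Geronimus sets}

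Propositions \ref{moments}--\ref{qcase} together prove our main result.

\begin{theorem}\label{main}
A set \eqref{ger} is orthogonal with respect to a nondegenerate linear functional if and only if it is equivalent to a member of one of Families I--VIII for which $\mu_{k+1}\nu_k\ne0$ for all $k\ge0$. The monic polynomials of that member satisfy \eqref{ttr} with the listed $\beta_n$ and with $u_n=\mu_n\nu_{n-1}$.
\end{theorem}

The families overlap for special values of the parameters. In every case the nodes satisfy
\[
x_{k+1}-(z+z^{-1})x_k+x_{k-1}=\text{const}
\]
with $z\in\{1,-1,q\}$. So the lattices of the Askey scheme are forced by orthogonality alone.

We now identify the polynomials by comparing their recurrence coefficients with those in \cite{KLS}. Complex parameters and affine changes of $x$ are allowed.

In Family I with $\varepsilon\ne0$ we can arrange that
\[
x_k=-(k+a)^2,\qquad\mu_k=k(k+a+b-1)(k+a+c-1),\qquad\nu_k=k+b+c .
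\]
These are the continuous dual Hahn polynomials. For $\varepsilon=0$ one obtains the Meixner (or Meixner--Pollaczek), Laguerre and Charlier polynomials. Family II consists of the Hermite polynomials for $\xi=0$ and the Charlier polynomials for $\xi\neq0$. Family IV consists of the Al-Salam--Carlitz polynomials.

In Family V with $c_{-1}\xi\ne0$ we can arrange that $x_k=aq^k+a^{-1}q^{-k}$ and
\[
\mu_k=-a^{-1}q^{1-k}(1-q^k)(1-abq^{k-1})(1-acq^{k-1}),\qquad\nu_k=-aq^k(1-bcq^k).
\]
These are the continuous dual $q$-Hahn polynomials. The other members of Family V are their limits, such as the big and little $q$-Laguerre polynomials.

In Families III and VII we have $\beta_n=\xi(-1)^n$. Applying \eqref{ttr} twice, with $u_0=0$, gives
\[
(x^2-\xi^2)P_{2n}=P_{2n+2}+(u_{2n}+u_{2n+1})P_{2n}+u_{2n-1}u_{2n}P_{2n-2}.
\]
Thus the $P_{2n}$ are orthogonal polynomials in $x^2-\xi^2$, as in the quadratic construction of \cite{Chi}. They are Laguerre polynomials in Family III. In Family VII they are little $q$-Laguerre polynomials with base $q^2$, or a limit of these when $c_0=c_1$.

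To describe Families VI and VIII, let $\sigma^0$ be the functional of a second Geronimus set with the same $\mu_k$ and $x_k$, and with moments $m_n^0$. By \eqref{phi},
\begin{equation}\label{chr}
\langle\sigma^0,(x-\zeta)\varphi_n\rangle=\mu_{n+1}m^0_{n+1}+(x_n-\zeta)m_n^0 .
\end{equation}
For Family VI take $m^0_n=1/(q;q)_n$. The second set then lies in Family V with $c_{-1}=0$, and $m_n=(1-q+q^{n+1})m_n^0$. Formula \eqref{chr} yields
\[
(1+c)\,\sigma=\bigl(x-q(1+c)\bigr)\sigma^0 .
\]
So for generic $c$ the functional $\sigma$ is a Christoffel transform of a special big $q$-Laguerre functional. It is positive definite for $0<q<1$ and $-1<c<-q$, because then the $\beta_n$ are real and
\[
u_n=-q^{n+1}(1-q^n)(1+c+q^n)(c+q^n)>0 .
\]

For Family VIII take the second set in Family VII with $\xi=c_1$. Then $m^0_{2j+1}=0$ and $m_{2j}=m_{2j+1}=m^0_{2j}=1/(q^2;q^2)_j$. Since $\mu_{2j}=(c_0+c_1)(1-q^{2j})$, formula \eqref{chr} gives the Christoffel transform
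\[
(c_0+c_1)\,\sigma=(x+c_0)\,\sigma^0 .
\]

\section{The $d$-orthogonal Brenke polynomials}

We return to arbitrary $d\ge1$ and put $x_k=0$. The generating function is then $A(t)B(xt)$ with $B(z)=\sum_kz^k/(\mu_1\cdots\mu_k)$. As before, $\mu_0=0$ and $\mu_k\ne0$ for $k\ge1$.

\begin{theorem}\label{brenke}
A Brenke set is $d$-orthogonal if and only if there are positive integers $N,e,s$ with $Nes=d+1$, and periodic sequences
\[
c_i(k)=\sum_{\omega\in\Omega_N}c_{i,\omega}\,\omega^k,\qquad i=0,\dots,s,
\]
with $c_s(k)\ne0$ for all $k$, such that one of the following holds.

{\rm(i)} For a polynomial $\pi$ of degree $e$ with $\pi(0)=0$,
\[
A(t)=\exp\pi(t^N),\qquad\mu_k=\sum_{i=0}^sc_i(k)\,k^i .
\]

{\rm(ii)} For some $q\ne0$ which is not a root of unity, nonzero numbers $\alpha_1,\dots,\alpha_e$ and a polynomial $R$ with $R(0)=1$,
\[
A(t)=R(t)\prod_{j=1}^e(\alpha_jt^N;q^N)_\infty,\qquad\mu_k=\sum_{i=0}^sc_i(k)\,q^{ik},
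\]
and $R(\omega q^it)$ divides $R(t)\prod_{j}(\alpha_jt^N;q^N)_i$ whenever $c_{i,\omega}\ne0$.
\end{theorem}

{\it Proof}. First let $A$ and $\mu$ have one of the two forms, assuming of $c_s$ only that it is not identically zero, and with no condition on $Nes$.

In case (i) we have $r_\omega=1$ for $\omega\in\Omega_N$, and $H_i$ is a polynomial in $t^N$ of degree $ei$. By \eqref{expg}, $g_k$ is a polynomial of degree at most $Nes$. Its coefficient of $t^{Nes}$ is a nonzero constant times $c_s(k)$.

In case (ii),
\begin{equation}\label{rR}
r_{\omega q^i}(t)=\frac{R(t)}{R(\omega q^it)}\prod_{j=1}^e(\alpha_jt^N;q^N)_i .
\end{equation}
This is a polynomial of degree $Nei$ whenever $c_{i,\omega}\neq0$. By \eqref{simple}, $g_k$ is again a polynomial of degree at most $Nes$. Its coefficient of $t^{Nes}$ is a nonzero constant times $q^{sk}c_s(k-\deg R)$.

By Proposition \ref{moments}, such a set is $d$-orthogonal exactly when $d+1=Nes$ and $c_s$ has no zero. It remains to show that every $d$-orthogonal Brenke set has one of the two forms. Since $x_k=0$, the $F_p$ do not depend on $t$. By \eqref{top}, $r_p$ is then a polynomial for each $p\in S$.

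In the differential case, \eqref{roots} shows that $S$ generates a finite group $\Omega_N$ and that $r_p=1$ on $S$. So $A$ is a series in $t^N$. In \eqref{top} we have $V_0=U_0=\text{const}$, so $\ell$ is a polynomial, and it is nonzero by Lemma \ref{unbounded}. Together with \eqref{expf} this gives (i).

In the $q$-difference case take $N$ and $q$ from Lemma \ref{group}. Each $p\in S$ has $\delta(p)\ge0$, so $p=\omega q^i$ with $i\ge0$. This gives the form of $\mu_k$. Moreover $q_0^N=q^L$ with $L\ge1$, and by \eqref{ident} the function $r_{q^n}$ is a polynomial whenever $n$ is a positive multiple of $L$.

The image of $D_{q^L}$ in $\Z[\C^*/q^\Z]$ is $L\bar D_q$. Hence $\bar D_q$ has nonnegative coefficients. Being invariant under $\Omega_N$, it is the image of the divisor of some product $\prod_{j=1}^e(1-\alpha_jt^N)$ with $e\geq1$. Two divisors with the same image differ by a multiple of $1-[q]$. Therefore
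\[
r_q(t)=\frac{R(t)}{R(qt)}\prod_{j=1}^e(1-\alpha_jt^N)
\]
for a rational function $R$ with $R(0)=1$. As $r_q$ determines $A$, we obtain the product formula in (ii), and hence \eqref{rR}, with rational $R$.

For a positive multiple $n$ of $L$, formula \eqref{rR} reads
\[
R(t)\prod_j(\alpha_jt^N;q^N)_n=r_{q^n}(t)R(q^nt).
\]
A finite pole of this function is a pole of both $R(t)$ and $R(q^nt)$. For large $n$ there is no such point, so the function is a polynomial. Take it as the new $R$ and replace $\alpha_j$ by $\alpha_jq^{Nn}$, which does not change $A$. The divisibility condition now follows from \eqref{rR}, because $r_p$ is a polynomial for $p\in S$. \hfill$\Box$

\medskip
For example, take $N=e=1$, $R=1-t$ and $\alpha_1=q^2$. The divisibility condition holds for $i=0,2,3$ and fails for $i=1$. Thus
\[
A(t)=(1-t)(q^2t;q)_\infty,\qquad\mu_k=c\,(1-q^{2k})+1-q^{3k}
\]
define a $2$-orthogonal Brenke set, provided that $\mu_k\ne0$ for $k\ge1$.

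\section{Conclusions}

The moment equations \eqref{basic} are linear in the nodes and in the recurrence coefficients, and they are invariant under the shift of $k$. The determinant argument of \cite{Zhe} therefore reduces the Geronimus problem to first order equations for the single series $A(t)$. Their compatibility leaves the eight families of Theorem \ref{main}. For constant nodes, the same reduction gives all $d$-orthogonal Brenke polynomials.

Two related questions are not settled here. For $d\ge2$ and nonconstant nodes, Proposition \ref{exppol}, relation \eqref{roots} and Lemma \ref{group} show that $\mu_k$ and $x_k$ are polynomials in $k$, or Laurent polynomials in $q^k$, with periodic coefficients. We have not listed the resulting families. Our proofs also use the recurrence for all $n$, so finite orthogonal systems of the form \eqref{ger} require a separate study.

\end{document}
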